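\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Od}{\mathcal{O}_{\Q(\sqrt{d})}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\title{Cyclotomic Matrices and Graphs without integrality, and over definite quaternion orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}\noindent
We study Hermitian block matrices with all eigenvalues in $[-2,2]$, assuming only that each non-zero block has determinant of modulus at least $1$. This covers matrices over rings of integers as well as gain graphs with arbitrary unitary gains. We determine the indecomposable examples of order at least $13$, apart from the entries of those supported on a path or cycle with at most two duplicated vertices. The bound $13$ is sharp. For complex unit gain graphs we determine the remaining entries too. Over every order in an imaginary quadratic field or definite rational quaternion algebra we treat matrices of all sizes: each lies in a maximal one with eigenvalues $\pm2$, and up to switching by unit quaternions there is exactly one new maximal example.
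\end{abstract}

\section{Introduction}

Let $A$ be an $n\times n$ Hermitian matrix whose characteristic polynomial $\chi_A$ has integer coefficients. By Kronecker's theorem, $z^n\chi_A(z+1/z)$ has Mahler measure $1$ exactly when the spectrum of $A$ lies in $[-2,2]$. Such matrices are called \emph{cyclotomic}, and listing them is the usual first step towards Lehmer's bound for a class of matrices (see \cite{GT}).

Smith \cite{Smith} found the cyclotomic graphs, and McKee and Smyth \cite{McSm} the cyclotomic integer symmetric matrices. Taylor \cite{Taylor} treated $\Od$ for $d=-2,-7,-11,-15$, and Greaves the Gaussian and Eisenstein integers \cite{Greaves} and the real quadratic rings \cite{Greaves2}. There are similar lists for symmetrizable integer matrices \cite{McSm2} and for digraphs \cite{GuoMohar,GM}. In each of these problems only finitely many entries can occur, so small cases can be settled by enumeration. That is no longer true for \emph{complex unit gain graphs}, whose edges carry arbitrary complex numbers of modulus $1$. Among these, the examples with $A^2=4I$ are known from the work of Best, Kharaghani and Ramp \cite{BKR} and of Wissing and van Dam \cite{WvD}.

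We show that from order $13$ onwards, the only arithmetic fact that matters is that a non-zero algebraic integer has norm at least $1$ in modulus. Theorem \ref{main} gives a classification under this hypothesis alone. It leaves aside only the entries of certain `thin' graphs, and Corollary \ref{gain} removes that exception for complex unit gain graphs. Below order $13$ further continuous families appear, and we do not list them.

For the discrete subrings of the quaternions we obtain a complete answer in every order. Theorems \ref{quat} and \ref{contained} extend the main results of \cite{Taylor} to all of these rings. None of our arguments uses a computer search.

\section{Maximal Cyclotomic Graphs over Imaginary Quadratic Rings}

We regard a Hermitian matrix $A$ as a graph in which $u$ and $v$ are adjacent, written $u\sim v$, when the \emph{label} $A_{uv}$ is non-zero. A non-zero diagonal entry is a \emph{charge}. A charged vertex counts as one of its own neighbours, so a bipartite graph has no charges. One graph is \emph{contained} in another if it is an induced subgraph of it. By interlacing, a graph contained in a cyclotomic graph is cyclotomic. A connected cyclotomic graph over a given ring is \emph{maximal} if it is contained in no larger one.

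\begin{theorem}[\cite{McSm}; \cite{Greaves}, Section 3]\label{gauss}
Up to switching by units, negation and complex conjugation, every connected cyclotomic $\Z[i]$-graph is contained in a member of one of the families $T_{2k}$, $T_{2k}^{(i)}$, $C_{2k}$, $C_{2k+1}$, $C_{2k}^{++}$, $C_{2k}^{+-}$, or in one of the sporadic graphs
\[S_1,\ S_2,\ S_4,\ S_4^\dag,\ S_7,\ S_8,\ S_8',\ S_8^\dag,\ S_8^{\dag\dag},\ S_8^\ddag,\ S_{14},\ S_{16}.\]
\end{theorem}

The subscript is the number of vertices. The six families consist of tessellations in the sense of Definition \ref{tess} below. The graphs $S_8^{\dag\dag}$ and $S_8^\ddag$ are bipartite, and $S_{16}$ is a signed $4$-cube. We use the names $S_2'$, $S_4'$, $S_4^*$, $S_6^\dag$, $S_8^*$, $T^4_{2k}$ and $C_{2k}^{2+}$ as in \cite{Taylor}, for maximal graphs with $d=-2$ or $-7$. All of these graphs satisfy $A^2=4I$; following \cite{Taylor}, we call such a graph \emph{$4$-cyclotomic}.

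\section{Cyclotomic $\LL$-graphs}

Fix $m\ge1$. For an $m\times m$ complex matrix $X$ put $|X|=|\det X|^{1/m}$, and call $|X|^2$ the \emph{weight} of $X$. Let
\[\LL=\{0\}\cup\{X\in M_m(\C):|X|\ge1\}.\]
An \emph{$\LL$-graph} on $n$ vertices is a Hermitian matrix $A=(A_{uv})$ made of $n\times n$ blocks from $\LL$. We call it \emph{cyclotomic} if its eigenvalues lie in $[-2,2]$, even though they need not be algebraic. The following are all $\LL$-graphs.
\begin{itemize}
\item Hermitian matrices over $\C$ or over the quaternions $\Ha\subset M_2(\C)$ whose non-zero entries have modulus at least $1$.
\item Gain graphs with gains in the unitary group $U(m)$.
\item Hermitian matrices over the integers of a totally real or CM field of degree $m$, each entry being replaced by the diagonal matrix of its conjugates.
\item Hermitian matrices over an order in a division algebra over $\Q$ with a positive involution, in the regular representation.
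\end{itemize}
\emph{Switching} is conjugation by a block diagonal unitary matrix. Two $\LL$-graphs are \emph{equivalent} if they differ by switching, negation and renaming of vertices. We put $\hG=G$ if $G$ is bipartite, and otherwise let $\hG$ be the double cover with matrix $\left(\begin{smallmatrix}0&A\\A&0\end{smallmatrix}\right)$. If $G$ is connected and cyclotomic, then so is $\hG$.

\begin{definition}\label{tess}
The \emph{cylinder} of length $k$ has vertices $(i,\epsilon)$ for $1\le i\le k$ and $\epsilon=\pm1$, and label $\epsilon I$ from $(i,\epsilon)$ to $(i+1,\eta)$. For $k\ge3$ and $\gamma$ unitary, $T_{2k}(\gamma)$ is obtained by adding the label $\epsilon\gamma$ from $(k,\epsilon)$ to $(1,\eta)$. Alternatively, each end of a cylinder may be finished in one of two ways.
\begin{itemize}
\item A \emph{charged end} has label $\sigma$ from $(1,\epsilon)$ to $(1,\eta)$, or $\epsilon\eta\sigma$ from $(k,\epsilon)$ to $(k,\eta)$. Here $\sigma$ is a Hermitian unitary matrix, chosen separately for each end. If both ends are charged we require $k\ge2$.
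\item A \emph{tail} is a path $t_1,\dots,t_r$ with label $X_j$ from $t_j$ to $t_{j+1}$, and with label $X_r$ from $t_r$ to $(1,\epsilon)$, or $\epsilon X_r$ from $t_r$ to $(k,\epsilon)$. Here $X_j\in\LL\setminus\{0\}$. The tail is \emph{admissible} if the matrices
\[Y_1=2I,\qquad Y_{j+1}=2I-X_j^*Y_j^{-1}X_j\]
satisfy $Y_1,\dots,Y_r\succ0$ and $Y_{r+1}\succeq I$. It is a \emph{cap} if $r=1$ and $X_1^*X_1=2I$.
\end{itemize}
A \emph{tessellation} is a graph $T_{2k}(\gamma)$, or a cylinder each of whose ends is charged or capped.
\end{definition}

\begin{definition}
Take a cycle, or a path with loops permitted at its ends. Replace each vertex by a \emph{layer} of one or two vertices, and join two vertices whenever the original vertices were adjacent. A graph obtained in this way is \emph{layered}, and its layers are \emph{single} or \emph{double}. We call $G$ \emph{thin} if $\hG$ is layered and any two of its double layers are adjacent.
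\end{definition}

\begin{theorem}\label{main}
Let $G$ be a connected $\LL$-graph with at least $13$ vertices, or at least $7$ if it is not bipartite, and suppose that $G$ is not thin. Then $G$ is cyclotomic if and only if it is equivalent to an induced subgraph of one of the following:
\begin{itemize}
\item[(i)] $S\otimes\sigma$, where $S\in\{S_7,S_8,S_8',S_8^\dag,S_{14},S_{16}\}$ and $\sigma$ is Hermitian and unitary;
\item[(ii)] $T_{2k}(\gamma)$, where $\gamma$ is unitary;
\item[(iii)] a cylinder each of whose ends is charged or has an admissible tail.
\end{itemize}
\end{theorem}

\begin{remark}
Both bounds are sharp, already for $m=1$. Delete from $S_{16}$ a vertex and three of its neighbours. The row of the fourth neighbour remains orthogonal to all other rows, so its three labels may be multiplied by any $t\in[1,2/\sqrt3]$. This gives a continuum of inequivalent cyclotomic graphs on $12$ vertices that are not layered. For a non-bipartite example on $6$ vertices, take $\left(\begin{smallmatrix}I&\Phi\\ \Phi^*&-I\end{smallmatrix}\right)$ with $\Phi=(\omega^{rs})_{0\le r,s\le2}$. Here and below $\omega$ denotes a primitive cube root of unity.
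\end{remark}

\begin{corollary}\label{gain}
A connected complex unit gain graph with at least $13$ vertices has spectral radius at most $2$ if and only if it is equivalent to an induced subgraph of $S_{14}$, $S_{16}$ or some $T_{2k}(\gamma)$, or is one of the thin graphs satisfying the inequalities of Proposition \ref{thin}.
\end{corollary}

In the next two theorems $R$ is a discrete subring of $\Ha$: that is, $\Z$, an order in an imaginary quadratic field, or an order in a definite quaternion algebra over $\Q$. Let $S_8^{\Ha}$ be the graph with matrix $\left(\begin{smallmatrix}0&B\\B^*&0\end{smallmatrix}\right)$, where
\[B=\begin{pmatrix}
1&1&1&1\\
1&-1&j&-j\\
1&i&\frac12(-1-i-j+k)&\frac12(-1-i+j-k)\\[2pt]
1&-i&\frac12(-1+i-j-k)&\frac12(-1+i+j+k)
\end{pmatrix}.\]
Its labels generate the Hurwitz order. It has closed walks at one vertex whose labels multiply to $i$ and to $j$, so no switching by unit quaternions makes it complex.

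\begin{theorem}\label{quat}
A connected $R$-graph is maximal cyclotomic if and only if switching by unit quaternions turns it into one of the following:
\begin{itemize}
\item[(i)] a maximal cyclotomic $\Od$-graph with $d\in\{-1,-2,-3,-7\}$, as listed in \cite{McSm,Taylor,Greaves};
\item[(ii)] the graph $S_8^{\Ha}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{contained}
Every connected cyclotomic $R$-graph is contained in a connected $4$-cyclotomic $R$-graph.
\end{theorem}

\section{Excluded Subgraphs}

\subsection{Induced trees}

Write $\tau(X)=\tr(X)/m$ and $\|X\|^2=\tau(XX^*)$. For $P\succeq0$, the arithmetic--geometric mean inequality gives $|P|\le\tau(P)$, with equality only for scalar $P$. Thus a non-zero $X\in\LL$ has $\|X\|\ge1$, with equality only if $X$ is unitary.

\begin{lemma}\label{tree}
Let $P\succeq0$ be a block matrix whose non-zero off-diagonal blocks are invertible and form a tree with edge set $E$. For any numbers $\delta_v>0$,
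\[\sum_v\delta_v^2\,\tau(P_{vv})\ \ge\ 2\sum_{uv\in E}\delta_u\delta_v\,|P_{uv}|.\]
If equality holds, each $P_{uv}$ with $uv\in E$ is a scalar multiple of a unitary matrix.
\end{lemma}

\begin{proof}
Choose a root and take Schur complements from the leaves inwards. This gives
\[P_{vv}=Y_v+\sum_{c\text{ child of }v}Z_c,\qquad Z_c=P_{vc}Y_c^{-1}P_{cv},\]
with every $Y_v\succeq0$. Each $Y_c$ is invertible, since by semidefiniteness a vector in its kernel would be killed by $P_{vc}$. As $|Y_c||Z_c|=|P_{vc}|^2$, we have
\[\delta_c^2\tau(Y_c)+\delta_v^2\tau(Z_c)\ge2\delta_c\delta_v|P_{vc}|.\]
Now sum over the edges. Equality forces $Y_c$ and $Z_c$, and hence $P_{vc}P_{vc}^*$, to be scalar.
\end{proof}

A tree is \emph{affine} if its spectral radius is $2$. By \cite{Smith}, these are the trees $\tilde D_k$ (a path with two leaves attached at each end, including $\tilde D_4=K_{1,4}$) and the trees $\tilde E_6,\tilde E_7,\tilde E_8$, with three arms of lengths $(2,2,2)$, $(1,3,3)$, $(1,2,5)$. The Perron vector $\delta$ of $\tilde D_k$ is $1$ on the leaves and $2$ elsewhere. That of $\tilde E_6$ takes the values $3,2,1$ from the centre outwards.

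\begin{corollary}\label{affine}
Let $T$ be an induced tree in a bipartite cyclotomic $\LL$-graph. Then the unlabelled tree $T$ has spectral radius at most $2$. If $T$ is affine then its labels are unitary, and once they are switched to $I$,
\begin{equation}\label{rel}
\sum_{t\in T}\delta_tA_{xt}=0\qquad\text{for every }x\notin T.
\end{equation}
\end{corollary}

\begin{proof}
Apply Lemma \ref{tree} to the restriction of $2I-A$ to $T$, with $\delta$ the Perron vector. In the affine case, after switching, the vectors $\delta\otimes\xi$ with $\xi\in\C^m$ are isotropic for $2I-A\succeq0$, and so lie in its kernel.
\end{proof}

The \emph{weighted degree} of $v$ is $\sum_u\|A_{vu}\|^2=\tau((A^2)_{vv})$. In a cyclotomic graph $4I-A^2\succeq0$, so this is at most $4$. If it equals $4$ we call $v$ \emph{saturated}. The corresponding row of $4I-A^2$ then vanishes, so
\begin{equation}\label{sat}
(A^2)_{uv}=0\qquad\text{for all }u\ne v.
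\end{equation}
In particular, a vertex with four neighbours is saturated and has unitary labels.

\begin{lemma}\label{square}
In a bipartite cyclotomic $\LL$-graph, let two pairs of vertices $V=\{v,v'\}$ and $V'$ be completely joined, and suppose that $A_{VV'}$ has rank $m$. Then its four labels can be switched to $I$, after which $A_{xv}=-A_{xv'}$ for all $x\notin V'$. The same holds with $V$ and $V'$ exchanged.
\end{lemma}

\begin{proof}
The matrix $A_{VV'}A_{VV'}^*$ has rank $m$, eigenvalues at most $4$, and trace at least $4m$. So the trace is $4m$ and the labels are unitary. Switch three of them to $I$; the rank condition makes the fourth $I$ too. The vectors that are constant on $V\cup V'$ and zero elsewhere then lie in the kernel of $2I-A$.
\end{proof}

For the rest of this section, $G$ is a connected bipartite cyclotomic $\LL$-graph on $n$ vertices. A tree that properly contains an affine tree has spectral radius greater than $2$. So Corollary \ref{affine} gives two rules, the second a special case of the first.
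\begin{itemize}
\item[(A)] No vertex outside an induced affine tree has exactly one neighbour in it. In particular all degrees are at most $4$.
\item[(B)] A vertex of degree $4$ never has exactly one common neighbour with another vertex.
\end{itemize}
We describe a tree with three arms by listing its centre and then each arm outwards. Thus $[v;c;ap;bq]$ is the tree $E_6$, consisting of the path $p,a,v,b,q$ and a leaf $c$ at $v$. Two vertices are \emph{twins} if they have the same neighbours.

\subsection{Graphs not inducing $E_6$}

\begin{lemma}\label{noE6}
If $G$ does not induce $E_6$, then $G$ is layered or $n\le12$.
\end{lemma}

\begin{proof}
Suppose first that no vertex has three pairwise non-twin neighbours. Then the twin classes form a path, or a cycle of length at least $6$. If $G$ is not layered, some class $V_0$ has at least three vertices. If it is followed by classes $V_1,V_2$, then $|V_0|=3$, $|V_2|=1$, and by (B) no further class follows $V_2$. The same holds in the other direction, so $n\le9$.

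Now let $v$ have pairwise non-twin neighbours $a,b,c$. There are two vertices $x,y$ whose neighbourhoods together distinguish $a,b,c$. As there is no $E_6$, we may name them so that $x\sim a,b$, $x\not\sim c$, $y\sim a$ and $y\not\sim b$. If possible, choose these six vertices so that $y\sim c$. They induce a graph $K$ with an automorphism $v\leftrightarrow a$, $b\leftrightarrow x$, $c\leftrightarrow y$ exchanging the two sides. It therefore suffices to study the vertices $z\notin K$ with a neighbour in $\{v,x,y\}$. Let $t$ denote a hypothetical neighbour of $z$ with no neighbour in $K$.

Suppose that $y\sim c$. If $z\sim x,y$, then $[z;t;xb;yc]$ is an induced $E_6$. Otherwise, by symmetry, $z\not\sim y$, and we obtain $[v;b;cy;zt]$ if $z\sim v$ and $[x;b;ay;zt]$ if not. So $t$ does not exist. At most one vertex $z$ has $x$ or $y$ as its only neighbour in $K$: two at the same vertex contradict (B) for the pair $x,y$, and one at each gives $[a;v;xz;yz']$. At most one $z$ is adjacent to $v$, and at most five edges leave $K$ from $\{v,x,y\}$. Hence there are at most three vertices $z$, and $n\le12$.

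Suppose that $y\not\sim c$. If $z\not\sim v$, then $z$ is adjacent to $x$ only, to $y$ only, or to both. These cases give respectively $[a;y;vc;xz]$, $[a;x;vc;yz]$, and a copy of the previous graph $K$ on $\{v,x,y,a,b,z\}$. So $z\sim v$, which makes $z$ unique, and $z\sim y$ by (B). Again $t$ does not exist: if $z\not\sim x$ we obtain $[v;c;bx;zt]$, and if $z\sim x$ then the pair $z,c$ contradicts (B). So $n\le8$.
\end{proof}

\subsection{Graphs inducing $E_6$}\label{withE6}

Let $G$ induce $H=[v;c;ap;bq]$. The \emph{type} of a vertex outside $H$ is its set of neighbours in $H$. Let $U$ and $W$ be the sets of vertices outside $H$ whose type meets $\{p,v,q\}$ and $\{a,b,c\}$ respectively, and let $F$ be the set of those of empty type. We use the symmetry $(a,p)\leftrightarrow(b,q)$ freely.

\begin{lemma}\label{near}
\begin{itemize}
\item[(i)] At most one vertex $u_*\in U$ is adjacent to $v$, and it has type $pvq$. Put $U_0=U\setminus\{u_*\}$. Any two vertices $u,u'\in U_0$ are leaves of an induced affine tree in $H\cup\{u,u'\}$ containing $v,a,b,c$. Moreover $|U_0|\le3$, with equality only if the types are $p$, $q$, $pq$.
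\item[(ii)] At most one vertex $w_*\in W$ has type $c$. Every vertex of $W_0=W\setminus\{w_*\}$ has at least two neighbours in $H$. Moreover $|W_0|\le3$, with equality only if the types are $ac$, $bc$, and one of $ab$, $abc$; in that case $a$ and $b$ have degree $4$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The claims about $u_*$ follow from (B) at $v$. If $u,u'$ have types $p,q$, take $[v;c;apu;bqu']$. Otherwise we may assume that both are adjacent to $p$, and take the $\tilde D_6$ on $\{u,u',p,a,v,b,c\}$. By (A) applied to $q$, they are not both of type $p$. By (B) for the pair $p,v$, at most two vertices of $U_0$ are adjacent to $p$. The same holds for $q$, and the last claim follows.

(ii) The graph $H\cup\{w_*\}$ is $\tilde E_6$, so $w_*$ is unique by (A). A vertex $w$ of type $a$ would give a $\tilde D_5$ on $\{p,w,a,v,b,c\}$ in which $q$ has one neighbour. By (B) for the pair $a,b$, each of the types $ac$, $bc$ occurs at most once. The rest follows because $a$ and $b$ each have at most two neighbours in $W$.
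\end{proof}

\begin{lemma}\label{far}
Every neighbour of a vertex of $F$ lies in $U_0\cup W_0\cup F$, and $|F|\le2$. If $|F|=2$, then its vertices are on opposite sides of $G$, and the edges $pa$, $qb$ lie in an induced affine tree.
\end{lemma}

\begin{proof}
Let $x\in U\cup W$ have a neighbour $y\in F$. Type $c$ is excluded for $x$ by (A), and types $pvq$ and $abc$ by (B) for the pairs $x,c$ and $x,p$. Also $x$ has no second neighbour $y'\in F$. For types $pq$, $ac$, $bc$, $ab$ this is (B) again. For type $p$, the vertex $q$ would have one neighbour in the $\tilde D_7$ on $\{y,y',x,p,a,v,b,c\}$.

If $x\in U_0$, then $y$ is adjacent to all of $U_0$, by Lemma \ref{near}(i) and (A). So at most one vertex of $F$ has a neighbour in $U$. The same is true of $W$. Indeed, suppose that $y\sim x$ and $y'\sim x'$, with $y\ne y'$ in $F$ and $x,x'\in W_0$. If $x,x'\sim a$, then the pair $a,y$ contradicts (B), and similarly for $b$. Otherwise the types are $ac$ and $bc$, and $p$ has one neighbour in the $\tilde D_6$ on $\{a,y,x,c,x',b,y'\}$.

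Suppose that $F$ is disconnected. Then there are non-adjacent $y,y'\in F$ with $y\sim u\in U_0$ and $y'\sim w\in W_0$. By (B) for the pair $w,y$, we have $u\not\sim w$. If $u\sim p$ and $w\sim a$, choose $e\in\{b,c\}$ not adjacent to $w$; then $y$ has one neighbour in $[a;ve;wy';pu]$, contrary to (A). Likewise we cannot have $u\sim q$ and $w\sim b$. So up to symmetry $u$ has type $p$ and $w$ has type $bc$, and $G$ induces the affine tree $[b;q;wy';vapuy]$.

Suppose instead that $F$ is connected and $|F|\ge2$. Take $x\in U\cup W$ and $y,y'\in F$ with $x\sim y\sim y'$. According as $x$ has type $p$, $pq$, $ab$ or $ac$, the graph $G$ induces the affine tree
\[[v;c;bq;apxyy'],\quad[x;pa;qb;yy'],\quad[x;ap;bq;yy']\quad\text{or}\quad[a;p;vbq;xyy'].\]

In all five cases the tree contains $pa$ and $qb$, and $y,y'$ are on opposite sides. If $F$ had further vertices, one of them would be adjacent to $y$ or $y'$. It would have exactly one neighbour in the tree, contrary to (A).
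\end{proof}

In particular, a graph $G$ inducing $E_6$ has at most $6+4+4+2=16$ vertices.

\section{Sporadic $\LL$-graphs}

\begin{proposition}\label{rigid}
Let $G$ be a connected bipartite cyclotomic $\LL$-graph with at least $13$ vertices that is not layered. Then $G$ can be switched so that all its non-zero labels are $\pm I$.
\end{proposition}

By Lemma \ref{noE6} we may use the notation of Section \ref{withE6}, and then
\begin{equation}\label{count}
|U|+|W|+|F|\ge7.
\end{equation}
We prove the proposition by working outwards from $H$.

\subsection{The labels of $H$}

We claim that every edge of $H$ lies in an induced affine tree. This is clear if $w_*$ exists. If not, then $|W|\le3$, so $|U|\ge2$ by (\ref{count}). Thus $v$ has degree $4$ or $|U_0|\ge2$, and either case deals with the edges at $v$. By (\ref{count}) again, $|U|=4$, $|W|=3$ or $|F|=2$. By Lemmas \ref{near} and \ref{far}, each of these cases deals with $pa$ and $qb$.

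By Corollary \ref{affine} we may now switch all labels of $H$ to $I$. The restriction of $2I-A$ to $H$ is then $M\otimes I$, where, in the order $p,a,v,b,q,c$,
\[M^{-1}=\frac13\left(\begin{smallmatrix}4&5&6&4&2&3\\5&10&12&8&4&6\\6&12&18&12&6&9\\4&8&12&10&5&6\\2&4&6&5&4&3\\3&6&9&6&3&6\end{smallmatrix}\right).\]
Let $P\succeq0$ be the Schur complement of $M\otimes I$ in $2I-A$. It is indexed by $U\cup W\cup F$, and agrees with $2I-A$ in the rows belonging to $F$.

\subsection{The labels leaving $H$}

To $u\in U_0$ and $w\in W_0$ we attach the triples
\[(u_1,u_2,u_3)=(A_{up},\,A_{uq},\,-A_{up}-A_{uq}),\qquad(w_1,w_2,w_3)=(A_{wa},A_{wb},A_{wc}).\]

\begin{lemma}\label{triples}
Each of these triples has sum zero and entries in $\LL$.
\end{lemma}

\begin{proof}
Let $w\in W_0$ and $s=w_1+w_2+w_3$. We have
\[0\le\tau(P_{ww})=2-2\|s\|^2-\tfrac23\left(\|w_1\|^2+\|w_2\|^2+\|w_1+w_2\|^2\right).\]
Hence $\|s\|<1$, and to prove $s=0$ it is enough to show that $s\in\LL$.

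If $|W_0|=3$, then $a$ and $b$ have degree $4$. For the vertex $w$ adjacent to both, $(A^2)_{ab}=0$ gives $w_2=-w_1$. So $s=w_3\in\LL$, whence $s=0$ and $w$ has type $ab$. Then $(A^2)_{ac}=(A^2)_{bc}=0$ gives $s=0$ for the other two vertices. If $u_*$ exists, then $(A^2)_{wv}=0$ gives $s=-A_{wu_*}A_{u_*v}\in\LL$. If $w_*$ exists, then (\ref{rel}) for $H\cup\{w_*\}$ gives $2s=0$.

In the remaining case, (\ref{count}) shows that $U_0$ consists of vertices $u,u',u''$ of types $p,q,pq$. Switch so that $A_{up}=A_{u'q}=A_{u''p}=I$. Applying (\ref{rel}) to the two trees $\tilde D_6$ from Lemma \ref{near}(i) gives $A_{u''q}=-I$ and
\[s+w_1=-A_{wu}-A_{wu''},\qquad s+w_2=-A_{wu'}+A_{wu''}.\]
Suppose that $s\ne0$. Since $(A^2)_{wv}=s$, the vertex $w$ has degree at most $3$, and so has at most one neighbour in $U_0$. Both right-hand sides therefore lie in $\LL$. As $0<\|s\|<1$, it follows that $w_1,w_2\neq0$, and then that neither left-hand side is zero. So $w$ is adjacent to $u''$, and $w_3=0$. Adding the two equations gives $3s=0$, a contradiction.

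It remains to show that $u_3\in\LL$ when $u\in U_0$ has type $pq$. If $w_*$ exists, then (\ref{rel}) gives $u_3=A_{uw_*}A_{w_*c}$. If there is a second vertex $u'\in U_0$, say adjacent to $p$, switch so that $u_1=u_1'=I$; then (\ref{rel}) at $q$ gives $u_3=A_{u'q}$. Otherwise $|W_0|=3$ by (\ref{count}). Switch its triples to $(I,0,-I)$, $(0,-I,I)$, $(-I,I,0)$, and let $B_1,B_2,B_3$ be the labels from $u$ to these vertices. From $(A^2)_{ua}=(A^2)_{ub}=0$ we obtain
\[u_3=B_1-B_2=-(A^2)_{uc}.\]
This lies in $\LL$ if $B_1$ or $B_2$ is zero. If neither is, then $u$ has degree $4$ and $u_3=0$.
\end{proof}

For $x,x'\in U_0\cup W_0$ put $\ip{x}{x'}=\sum_ix_ix_i'^*$. By Lemma \ref{triples} and the formula for $M^{-1}$,
\begin{equation}\label{schur}
P_{xx'}=\begin{cases}
2I-\frac23\ip{x}{x}&\text{if }x=x',\\[2pt]
-\frac23\ip{x}{x'}&\text{if $x\ne x'$ are on the same side},\\[2pt]
-A_{xx'}-\frac13\ip{x}{x'}&\text{if they are on opposite sides}.
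\end{cases}
\end{equation}

\begin{lemma}
Every triple has the form $t_x\xi_x$, where $0\ne t_x\in\LL$ and $\xi_x$ is one of $(0,1,-1)$, $(-1,0,1)$, $(1,-1,0)$.
\end{lemma}

\begin{proof}
Otherwise some $x$ has $x_1,x_2,x_3$ all non-zero. Then $\tau(P_{xx})\ge0$ forces them to be unitary, and row $x$ of $P$ vanishes. By the parallelogram law, $(x_i-x_j)/\sqrt3$ is unitary for $i\ne j$.

Suppose that some $x'$ has triple $t\xi$. Then $\|\ip{x}{x'}\|^2=3\|t\|^2$, and $\|t\|^2\le3/2$ because $\tau(P_{x'x'})\ge0$. As $P_{xx'}=0$, (\ref{schur}) shows that $x,x'$ are on opposite sides and $0<\|A_{xx'}\|^2\le1/2$, which is impossible. So every triple has three non-zero entries, and every row of $P$ in $U_0\cup W_0$ vanishes. Then $|U_0|,|W_0|\le2$ and $F=\emptyset$, contradicting (\ref{count}).
\end{proof}

\subsection{The remaining labels}

We now have $\tau(P_{xx})=2-\frac43\|t_x\|^2\le\frac23$, with equality only if $t_x$ is unitary. If $x\neq x'$ are on the same side, then $|P_{xx'}|\ge\frac23|\xi_x\cdot\xi_{x'}|$, where $\xi_x\cdot\xi_{x'}\in\{-1,2\}$. By Lemma \ref{tree} for this pair, $\xi_x\ne\xi_{x'}$ and $t_x,t_{x'}$ are unitary. Switch them to $I$. All four blocks of $P$ on $\{x,x'\}$ then equal $\frac23I$, so rows $x$ and $x'$ of $P$ coincide. Thus all vertices of $U_0$ have the same row of $P$, and so do all vertices of $W_0$.

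By (\ref{count}), one of $U_0,W_0$ has at least two elements. Call it $\Sigma$, and call the other $\Sigma'$.

If $\Sigma'=\emptyset$, then $|\Sigma|=3$ and $F=\{y,y'\}$, where $y$ is joined to all of $\Sigma$ by the same label and $y'$ is adjacent only to $y$. As $y$ has degree $4$, its labels can be switched to $I$.

Otherwise take $x'\in\Sigma'$ and $x\in\Sigma$ with $\xi_x\ne\xi_{x'}$, and write $t=t_{x'}$. Then $P_{x'x}=t/3-A_{x'x}$, and eliminating the block $P_{xx}=\frac23I$ gives
\[\tfrac32\|t/3-A_{x'x}\|^2+\tfrac43\|t\|^2\le2.\]
If $A_{x'x}\ne0$, the left-hand side is at least $\frac32(1-\|t\|/3)^2+\frac43\|t\|^2\ge2$, and equality forces $A_{x'x}=t$. Hence $P_{x'x}\in\{t/3,-2t/3\}$.

If $F=\emptyset$, then $|\Sigma'|\ge2$ and $t=I$ already. If not, some $y\in F$ is adjacent to $x$ or to $x'$. The following argument is symmetric in these two vertices, so say $y\sim x$. Apply Lemma \ref{tree} to $P$ on the path $x',x,y$ with $\delta=(1,2,1)$. The left-hand side is at most $16/3$ and the right-hand side is at least $16/3$. So $t$ and $A_{xy}$ are unitary and $P_{x'x}=t/3$. Switch so that $t=A_{xy}=I$. The vectors $(-1,2,1)\otimes\xi$ on $x',x,y$ now lie in the kernel of $P$. A second vertex $y'\in F$ therefore has $A_{y'y}=A_{y'x'}$. As $y'$ is not isolated, this label is non-zero. It is unitary by the argument just given, and we switch it to $I$.

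In either case, the blocks of $P$ between $\Sigma$ and $\Sigma'$ all equal $\frac13I$ or all equal $-\frac23I$. By (\ref{schur}), the labels between $\Sigma$ and $\Sigma'$ lie in $\Z I$.

Finally, if $u_*$ or $w_*$ exists, switch so that $A_{u_*v}=I$ or $A_{w_*c}=I$. Relation (\ref{rel}), for the star at $v$ and for $H\cup\{w_*\}$, expresses their other labels as integer combinations of labels already known to lie in $\Z I$. So every label lies in $\Z I$. Since weighted degrees are at most $4$, Proposition \ref{rigid} follows.

\subsection{Passing from $\hG$ to $G$}

\begin{proposition}\label{spor}
Let $G$ be a connected cyclotomic $\LL$-graph such that $\hG$ has at least $13$ vertices and is not layered. Then $G$ is as in Theorem \ref{main}(i).
\end{proposition}

\begin{proof}
By Proposition \ref{rigid}, the labels of $G$ are unitary, and their product along any closed walk of even length is $\pm I$. Switch a spanning tree to $I$, and colour the tree properly with two colours. Edges between the colour classes have labels $\pm I$. If $X,X'$ are labels of edges or charges within colour classes, then $XX'=\pm I$. So all such labels are $\pm X$ for a single $X$ with $X^2=\pm I$.

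Write $X=\sigma$ or $X=i\sigma$, with $\sigma$ Hermitian and unitary, and switch one colour class by $\sigma$. This turns $G$ into $G_0\otimes\sigma$, where $G_0$ is a cyclotomic $\Z[i]$-graph. The complex conjugate of $G_0$ can be switched to $\pm G_0$. As $G_0$ is not layered, it is not contained in a tessellation. By Theorem \ref{gauss} it lies in a sporadic graph, which has at least $13$ vertices or is non-bipartite with at least $7$.
\end{proof}

\section{Infinite Families of $\LL$-graphs}

\subsection{Split layers}

Let $V$ be a double layer of a layered $\LL$-graph. Each adjacent layer $V'$ determines a subspace of $\C^m\oplus\C^m$ of dimension at least $m$, namely the column space of $A_{VV'}$. Call $V$ \emph{split} if, after switching at one of its vertices, one of these spaces is $\{(\xi,\xi)\}$ and the other, if there is one, is $\{(\xi,-\xi)\}$.

\begin{lemma}\label{split}
Let $G$ be a bipartite layered cyclotomic $\LL$-graph with at least seven layers that is not thin. Then every double layer is split. Every label is unitary, except possibly, when the layers form a path, those before the first double layer or after the last.
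\end{lemma}

\begin{proof}
A \emph{run} is a maximal sequence of consecutive double layers. If $V$ is split and $V'$ is an adjacent double layer, then $A_{VV'}$ has rank $m$. By Lemma \ref{square} its labels are unitary and $V'$ is split. So for the first claim it suffices to find one split layer in each run.

If the run has three consecutive layers $V_0,V_1,V_2$, we may assume that some layer $V_3$ follows them. The vertices of $V_1$ have degree $4$, so $A_{V_1V_2}A_{V_2V_3}=0$ by (\ref{sat}). Hence $A_{V_1V_2}$ has rank $m$, and Lemma \ref{square} applies.

Otherwise there is another run, as $G$ is not thin. Take a shortest sequence of single layers leading from a layer $V$ of our run to a layer $V'$ of another. Together with $V$ and $V'$, it induces a tree $\tilde D_k$. The layer on the other side of $V$, if there is one, is not adjacent to $V'$, because the sequence is shortest and there are at least seven layers. Relation (\ref{rel}) at the vertices of that layer shows that $V$ is split.

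Finally, any sequence of single layers bounded at both ends by double layers induces, together with them, a tree $\tilde D_k$. Indeed the two bounding layers are distinct and non-adjacent, as $G$ is not thin. Its labels are therefore unitary.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{mainproof}

In each layer $i$ of a cylinder, change to the basis consisting of the normalised sum $\ell_i$ and difference $r_i$ of the two vertices. The matrix becomes a direct sum of single edges with label $2I$, joining $r_i$ to $\ell_{i+1}$. Closing up to $T_{2k}(\gamma)$ adds an edge with label $2\gamma$, and a charged end adds the summand $2\sigma$. A tail adds a path with labels $X_1,\dots,X_{r-1},\sqrt2X_r$. The spectrum of this path is symmetric, and successive Schur complements show that it lies in $[-2,2]$ exactly when the tail is admissible. Thus the graphs in (i)--(iii) are cyclotomic, and tessellations are $4$-cyclotomic.

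Conversely, let $G$ be cyclotomic. Then $\hG$ has at least $13$ vertices, and by Proposition \ref{spor} we may assume that it is layered. It has at least seven layers, so these are its twin classes. The twin classes of a double cover are the lifts of the twin classes of $G$. Hence $G$ is layered as well, a charged end layer being adjacent to itself.

Whether a layer is split depends only on its rows of $A$. So by Lemma \ref{split}, every double layer of $G$ is split. Name the vertex of a single layer $(i,1)$. After switching, the label from $(i,\epsilon)$ to $(i+1,\eta)$ has the form $\epsilon Z_i$. The labels within a charged end layer have the form $\sigma$ or $\epsilon\eta\sigma$, with $\sigma$ Hermitian. By Lemma \ref{split} all these matrices are unitary, except between an uncharged end and the nearest double layer. Switching whole layers makes these unitary $Z_i$ equal to $I$, apart from one in the case of a cycle. The exceptional parts are tails, and they are admissible by the first paragraph. So $G$ is as in (ii) or (iii). \qed

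\begin{remark}\label{units}
In this proof for layered graphs, and in that of Proposition \ref{rigid}, we only switch by products of $-I$, unitary labels and their inverses. For an $R$-graph these are units of $R$.
\end{remark}

\subsection{Thin gain graphs}

Let $G$ be a connected complex unit gain graph with at least $13$ vertices. If $G$ is cyclotomic and not thin, then Theorem \ref{main} places it in $S_{14}$, $S_{16}$ or some $T_{2k}(\gamma)$, because a tail with labels of modulus $1$ lies in a longer cylinder. Paths and cycles also lie in some $T_{2k}(\gamma)$.

There remain the thin graphs with one double layer $V=V'$, or with two adjacent double layers $V,V'$. These are bipartite. Let $u$ and $v$ be the vertices just before $V$ and just after $V'$. We may assume that $u$ exists. Put $x=A_{Vu}$ and $y=A_{V'v}$, both in $\C^2$. If $V=V'$, set
\[\alpha=\beta=0,\qquad\kappa=\tfrac12x^*y.\]
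If $V\ne V'$, let $C=A_{VV'}$ and $\Delta=|\det C|^2$. When $\Delta=0$ and $G$ is cyclotomic, both layers are split by Lemma \ref{square}, so $G$ lies in some $T_{2k}(\gamma)$. We therefore assume that $\Delta\neq0$, and set
\[\alpha=\frac{2x^*CC^*x}{\Delta}-1,\qquad\beta=\frac{2y^*C^*Cy}{\Delta}-1,\qquad\kappa=\frac{x^*CC^*Cy}{\Delta}.\]

\begin{proposition}\label{thin}
\begin{itemize}
\item[(i)] Suppose that the layers form a path, with $l$ vertices before $V$ and $l'$ after $V'$. Then $G$ is cyclotomic if and only if
\[\alpha\le1/l,\qquad\beta\le1/l',\qquad|\kappa|^2\le(1/l-\alpha)(1/l'-\beta).\]
If $l'=0$, only the first inequality is imposed.
\item[(ii)] Suppose that the layers form a cycle, and that the single layers form a path from $u$ to $v$ with $l$ edges, whose labels have product $g$. Then $G$ is cyclotomic if and only if
\[\alpha,\beta\le1/l,\qquad|\kappa+g/l|^2\le(1/l-\alpha)(1/l-\beta).\]
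\end{itemize}
\end{proposition}

\begin{proof}
As $G$ is bipartite, it is cyclotomic exactly when $2I-A\succeq0$. This matrix is positive definite off $\{u,v\}$, so we may take the Schur complement onto these vertices. For a path on $l-1$ vertices with labels $1$, the inverse of $2I-A$ has diagonal corner entries $1-1/l$ and off-diagonal corner entries $1/l$. Since $\tr CC^*=4$, we have $(4I-CC^*)^{-1}=CC^*/\Delta$, and similarly for $C^*C$. In case (i) the complement therefore has diagonal entries $1/l-\alpha$, $1/l'-\beta$ and off-diagonal entry $-\kappa$. In case (ii) these become $1/l-\alpha$, $1/l-\beta$ and $-\kappa-g/l$.
\end{proof}

This proves Corollary \ref{gain}.

\section{Classification of $4$-cyclotomic $R$-graphs}

From now on $R$ is a discrete subring of $\Ha$. For $x\in R$ we have $|x|^2\in\Z$, $2\re x\in\Z$ and $\bar x\in R$, and $\|x\|=|x|$ is the usual modulus. In this section, switching is by arbitrary unit quaternions.

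\begin{proposition}\label{tight}
Every connected $4$-cyclotomic $R$-graph $G$ can be switched to $S_8^{\Ha}$, or to an $\Od$-graph with $d\in\{-1,-2,-3,-7\}$.
\end{proposition}

Write the matrix of $\hG$ as $\left(\begin{smallmatrix}0&B\\B^*&0\end{smallmatrix}\right)$, where $B$ is $\nu\times\nu$ and $BB^*=B^*B=4I$. Switching $\hG$ multiplies the rows of $B$ on the left, and its columns on the right. A $2\times2$ submatrix is \emph{degenerate} if it has rank one and no zero entry. We classify $\hG$ first, assuming in each case that the earlier cases do not apply.

\subsection{Large weights and tessellations}

An entry of weight $4$ gives $S_2$. An entry of weight $3$ forces, by orthogonality, $B=\left(\begin{smallmatrix}\sqrt3&1\\1&-\sqrt3\end{smallmatrix}\right)$ up to switching. This gives $S_4'$.

Suppose that some vertex has two edges of weight $2$, or that $B$ has a degenerate submatrix. Then a pair $V=\{v,v'\}$ is joined to a set $V'$, which is either one vertex (by edges of weight $2$) or a pair. By (\ref{sat}) or Lemma \ref{square}, we can switch so that $v,v'$ have equal labels to $V'$ and opposite labels to all other vertices. The remaining weight at $v$ is $2$. So the other neighbours of $V$ form either a cap, or a further pair joined to $V$ by a degenerate submatrix. Repeat this in both directions. Each pair consists of twins, so the process either closes up or reaches a cap at each end. Thus $\hG$ switches to $T_{2k}^4$, or to $T_{2k}(\gamma)$ with $\gamma\in R^\times$. Such a $\gamma$ is conjugate to a unit of $\Z[i]$ or $\Z[\omega]$.

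\subsection{Isolated weight 2 edges}

Let the first row be $(\sqrt2,1,1,0,\dots)$. On the first three columns, the other rows are orthogonal to it and have total weight $8$. Exactly two of them meet the first column. By orthogonality of rows and columns, we may take these to begin
\[(1,\alpha,\beta)\quad\text{and}\quad(1,\beta,\alpha),\qquad\text{with }\alpha+\beta=-\sqrt2.\]
The weights of $\alpha$ and $\beta$ determine $\re\alpha$, and hence determine $\alpha$ up to conjugacy. Any other row meeting these columns may be taken to begin $(0,1,-1)$, and there is at most one such row.

If there is none, then $\{|\alpha|^2,|\beta|^2\}=\{1,2\}$ and $\nu=3$. If there is one, then $|\alpha|^2+|\beta|^2=2$ and $|\alpha-\beta|^2=2$. Each of the two displayed rows has one more entry, of weight $1$. By orthogonality, this lies in a column where the row $(0,1,-1,\dots)$ has an entry of weight $2$. So $\nu=4$, and the last column is determined up to switching.

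We obtain at most three switching classes, with $9$, $12$ and $14$ edges. They are those of $S_6^\dag$, $S_8^*$ and $S_8^{\dag\dag}$.

\subsection{All weights equal to 1}\label{unitcase}

Over $\C$ this case is treated in \cite{BKR}. Let the first row be $(1,1,1,1,0,\dots)$. The other rows have $12$ non-zero entries in the first four columns. Up to switching, each row meeting these columns does so in a \emph{pair} $(1,-1)$, in a \emph{triple} $(1,\omega,\omega^2)$, or in all four places. The cube root of unity $\omega\in\Ha$ may at first depend on the row. No two pairs occupy the same columns.

Suppose first that no other row meets all four columns. If there are no triples, there are six pairs. Then $\nu\ge7$ and $\hG$ is not layered, so it switches to a signed graph by Proposition \ref{rigid} and Remark \ref{units}.

Otherwise there are two or four triples. Two columns cannot lie together in exactly one triple, since their inner product would be $1+\omega^{\pm1}$ or $\omega^{\pm1}$. This leaves two possibilities.
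\begin{itemize}
\item There are two triples on the same three columns, and three pairs joining these columns to the fourth. Orthogonality of columns makes the triples $(1,\omega,\omega^2)$ and $(1,\omega^2,\omega)$. These are orthogonal, so the last entries of the two rows lie in different columns. Each row containing a pair must meet both of those columns, and $\nu=6$.
\item There are four triples, each missing a different column. Orthogonality of columns shows that they all use the same cube roots $\omega^{\pm1}$, and that no two of them are orthogonal. So the last entries of the four rows lie in one column, and $\nu=5$.
\end{itemize}
In both cases, scale each remaining column to have entry $1$ in some row containing a triple. Orthogonality to that row puts its other entries in $\Z[\omega]$.

Now suppose that a second row meets all four columns. A pair would be orthogonal to both rows and so create a degenerate submatrix. Hence there are no pairs, the other $8$ entries fill two rows, and $\nu=4$. So $B$ is a quaternionic Hadamard matrix. Over $\Ha$ these form two continuous families, found by Chterental and \mbox{Djokovi\'c} \cite{CD}; we show directly that only one more class occurs over $R$. Index the rows and columns by $0,\dots,3$, and switch by units of $R$ so that row $0$ and column $0$ consist of ones.

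Suppose that some entry is $-1$, as in the special family of \cite{CD}. We may take rows $1$ and $2$ to be $(1,-1,b,-b)$ and $(1,a,x,z)$, and row $3$ to begin $(1,-a)$. Here $a,b\ne\pm1$, as there is no degenerate submatrix. Orthogonality gives
\[x+z=-1-a,\qquad x-z=(a-1)b.\]
From $|x|=|z|$ we get $\re((a-\bar a)b)=0$, so the imaginary parts of $a$ and $b$ are orthogonal. Then $(1-\re a)(1-\re b)=2+2\re x$ is an integer. Each factor lies in $\{\frac12,1,\frac32\}$, so $\re a=\re b=0$. Conjugating $(a,b)$ to $(i,j)$ gives $S_8^{\Ha}$.

Suppose that no entry is $-1$. Units have real parts in $\{0,\pm\frac12,\pm1\}$, so every row and column of $(B_{rs})_{1\le r,s\le3}$ has real parts $0,-\frac12,-\frac12$. We may assume that $\re B_{rr}=0$. If four units $h_1,\dots,h_4$ sum to zero, then $\re h_1\bar h_2=\re h_3\bar h_4$. So the real part of the product around a $4$-cycle is unchanged when its two rows, or its two columns, are replaced by the complementary two. Hence $\re B_{11}\bar B_{12}=-\frac12$, while
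\[B_{12}\bar B_{13},\qquad B_{13}\bar B_{23},\qquad B_{23}\bar B_{21},\qquad B_{11}\bar B_{21}B_{22}\bar B_{12}\]
all have real part $0$.

The group $R^\times$ is cyclic of order at most $6$, quaternion of order $8$, dicyclic of order $12$, or binary tetrahedral \cite[Section 11.5]{Voight}. It contains non-orthogonal elements $B_{11},B_{12}$ of orders $4$ and $3$, so it is binary tetrahedral. There is then a homomorphism $\chi:R^\times\to\Z/3\Z$ whose kernel consists of $\pm1$ and the elements of real part $0$. The first three products give $\chi(B_{21})=\chi(B_{12})\ne0$, and the last gives $2\chi(B_{12})=0$. This is a contradiction.

\subsection{Non-bipartite graphs}

Let $G$ be non-bipartite, so that it has $\nu$ vertices and $B=A$.

Suppose that $\nu\ge5$. If $\hG$ is a tessellation, then its layers are its twin classes, and $G$ is a tessellation by the argument of Section \ref{mainproof}. Its charges are $\pm1$, and a cap can be switched to have labels $\pm\sqrt{-2}$.

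Otherwise $\hG$ is as in Section \ref{unitcase}. If $\nu\ge7$, the first paragraph of the proof of Proposition \ref{spor} switches all labels into $\{0,\pm1,\pm X\}$ with $X^2=\pm1$, and hence into $\Z[i]$. If $\nu\in\{5,6\}$, the products along even closed walks at any one vertex lie in a single ring $\Z[\omega]$. Moreover $G$ has a charge $\pm1$. For $\nu=5$ this is because $\tr A\ne0$. For $\nu=6$, an uncharged $G$ would be the octahedron, in which every vertex has a twin. So all closed walks at a charged vertex have products in $\Z[\omega]$, and switching a spanning tree to $1$ gives a $\Z[\omega]$-graph.

Suppose that $\nu\le4$. If $A$ has a simple eigenvalue, then $\pm A=2I-zz^*$, where the $|z_i|^2$ are positive integers with sum $4$. The five partitions of $4$ give $S_1$, $S_2'$, $S_2$, $C_2^{2+}$ and $C_4^{++}$, up to sign and switching.

Otherwise $\nu=4$, $\tr A=0$, and $A+2I$ is the Gram matrix of vectors $f_1,\dots,f_4\in\Ha^2$. The charges and the weights $w_{rs}=|A_{rs}|^2$ determine the inner products of the traceless parts of the $f_rf_r^*$. These are four vectors in a five-dimensional real space, on which the unitary group of $\Ha^2$ acts as $SO(5)$. So the charges and weights determine $G$ up to switching. There are three cases.
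\begin{itemize}
\item Charges $0,0,0,0$. Opposite edges have equal weights, which must be $2,1,1$. This is $S_4^*$.
\item Charges $1,1,-1,-1$. Opposite edges have equal weights. The weights $1,1,1$ give $C_4^{+-}$. For the weights $2,1,0$, (\ref{sat}) makes adjacent charges opposite, and we obtain $S_4$.
\item Charges $1,-1,0,0$. Here $w_{13}=w_{24}$, $w_{14}=w_{23}$ and $w_{34}=w_{12}+1$, and we may assume that $w_{13}\ge w_{14}$. The equation $(A^2)_{13}=0$ excludes $w_{14}=0$, and also excludes $(w_{12},w_{13},w_{14})=(0,2,1)$. So these three weights equal $1$, which gives $S_4^\dag$.
\end{itemize}
This completes the proof of Proposition \ref{tight}.

\section{Existence of Maximal Supergraphs}

Let $G$ be a connected cyclotomic $R$-graph on $n$ vertices, and put $Q=4I-A^2$. Scalars act on column vectors from the right, and $e_v$ denotes a standard basis vector. Take $0\ne c\in R^n$ and $e\in\Z$. By Schur complements, the connected graph $\left(\begin{smallmatrix}A&c\\c^*&e\end{smallmatrix}\right)$ is cyclotomic provided that, for both signs,
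\begin{equation}\label{ext}
c=(2I\mp A)z_\pm\quad\text{for some }z_\pm\in\Ha^n\text{ with }c^*z_\pm\le2\mp e.
\end{equation}
Part (i) of the next lemma is a closed form of the Gram vector constructions in \cite{McSm,Taylor}.

\begin{lemma}\label{add}
A vertex can be added to $G$ in each of the following cases.
\begin{itemize}
\item[(i)] Some vertex $v$ has weighted degree $3$. In this case the ranks of $2I\pm A$ are unchanged.
\item[(ii)] Some non-zero $c\in R^n$ satisfies $Ac=0$ and $c^*c\le4$, or $A^2c=c$ and $c^*c\le2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Here $Q_{vv}=1$. Take $c=Qe_v$, $z_\pm=(2I\pm A)e_v$ and $e=-(QA)_{vv}\in\Z$. Then equality holds in (\ref{ext}) for both signs.

(ii) Take $e=0$. The vector $c$ lies in an invariant subspace on which $2I\pm A\succeq2I$ in the first case, and $2I\pm A\succeq I$ in the second.
\end{proof}

\begin{proposition}\label{nonmax}
If $G$ is not $4$-cyclotomic, then it is not maximal.
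\end{proposition}

\begin{proof}
By Lemma \ref{add}(i), we may assume that unsaturated vertices have weighted degree at most $2$. If no vertex is saturated, then $G$ is an edge of weight $2$, a cycle with unit labels, or a path with unit labels and charges only at its ends. Each of these lies in a tessellation over $R$. So let $v$ be a saturated vertex whose set $D$ of unsaturated neighbours is non-empty. For $u\in D$ put $f_u=e_uA_{uv}$. We look for $c$ as in Lemma \ref{add}(ii).

\smallskip
\emph{Case 1: $v$ has a saturated neighbour $t$, possibly itself.} As $(A^2)_{tu}=0$, each $u\in D$ has exactly two neighbours, $v$ and $u'$ say. Both are adjacent to $t$, the labels at $u$ are units, and
\[Af_u=e_v-e_{u'}A_{tu'}^{-1}A_{tv}.\]
Thus $f_u^*Qf_u=2$. For $w\ne u$ in $D$, the number $f_u^*Qf_w$ is $-2$ if $u'=w'$ and $-1$ otherwise. But $\sum_{w\in D}Qf_w=QAe_v=AQe_v=0$. So either $D=\{u_1,u_2\}$ with $u_1'=u_2'$, or $D=\{u_1,u_2,u_3\}$ with the $u_i'$ distinct. In the first alternative, $c=f_{u_1}-f_{u_2}$ has $Ac=0$. We may therefore assume that the second holds for all such $v$ and $t$.

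The neighbours of $t$ are then $v,u_1',u_2',u_3'$, with unit labels. For each of these neighbours $x$ put $g_x=e_xA_{xt}$. Suppose that some $u_i'$ is saturated, say $u_1'$. Applying the above to $u_1'$ gives an unsaturated vertex $u$ with neighbours $u_1',u_2'$. The columns $u_1,u,u_2$ of $A$ are unit multiples of
\[g_v-g_{u_1'},\qquad g_{u_1'}-g_{u_2'},\qquad g_{u_2'}-g_v.\]
This gives $c$ with $Ac=0$ and $c^*c=3$. If no $u_i'$ is saturated, then each $u_i'$ is adjacent only to $t$ and $u_i$. So the vectors $Qf_{u_i}$ are supported on $D$, and $c=f_{u_1}-f_{u_2}$ satisfies $Qc=3c$, that is, $A^2c=c$.

\smallskip
\emph{Case 2: all neighbours of $v$ lie in $D$.} For $x\ne v$, let $D_x$ be the set of neighbours of $x$ in $D$. These sets are disjoint. For $u\in D_x$, both labels at $u$ are units, and the units $h_u=A_{xu}A_{uv}$ sum to zero over $D_x$ by (\ref{sat}). The vector $c=\sum_{u\in D}f_uc_u$ has $Ac=0$ provided that
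\[\sum_{u\in D}|A_{uv}|^2c_u=0\qquad\text{and}\qquad\sum_{u\in D_x}h_uc_u=0\quad\text{for all }x\neq v.\]
Also $c^*c\le4$ if every $|c_u|\le1$.

If each non-empty $D_x$ has two elements, divide $D$ into two halves, each joined to $v$ with total weight $2$, without dividing any $D_x$. Take $c_u=1$ on one half and $c_u=-1$ on the other.

If some $D_x$ has three elements, then its $h_u$ form a left multiple of $(1,\omega,\omega^2)$ with $\omega\in R$. Take $(c_u)=(1,\omega,\omega^2,0)$.

If some $D_x$ has four elements, then its $h_u$ form a left multiple of $(1,a,y,z)$. The real parts of $a,y,z$ sum to $-1$, so we may assume that $a=-1$ or $\re a=0$. If $a=-1$, take $(c_u)=(1,1,-1,-1)$. Otherwise $a^2=-1$ and $|y-z|^2=2$, so
\[b=(a-1)^{-1}(y-z)=-(1+a)y-a\]
is a unit of $R$. Take $(c_u)=(1,-1,\bar b,-\bar b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contained}]
If $G$ lies in a maximal graph, Proposition \ref{nonmax} applies. Otherwise enlarge $G$ to at least $17$ vertices, and then apply Lemma \ref{add}(i) for as long as possible. This process stops, because $n\le\operatorname{rank}(2I-A)+\operatorname{rank}(2I+A)$. So we may assume that $n\ge17$ and that no vertex has weighted degree $3$. Every vertex with three neighbours is then saturated.

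Suppose that $G$ is thin. If $\hG$ had a double layer, some double layer would be followed by three single layers. The first of these three vertices would be saturated and have exactly one common neighbour with the third, contrary to (\ref{sat}). So $\hG$ is a path or a cycle, and by (\ref{sat}) no vertex is saturated. As noted above, $G$ then lies in a tessellation over $R$.

Otherwise, by Theorem \ref{main} and Remark \ref{units}, $G$ lies in a graph of type (ii) or (iii) over $R$, up to switching by units of $R$. Consider a tail $t_1,\dots,t_r$ of $G$, attached to a double layer as in Section \ref{mainproof}. If $r\ge2$, then $t_r$ is saturated. This forces $r=2$, $|X_1|^2=2$ and $|X_2|=1$, so $t_2$ belongs to one more layer of the cylinder and $t_1$ is a cap. If $r=1$, then either $t_1$ is a cap, or $|X_1|=1$ and the tail lies in a longer cylinder with a charged end. In every case $G$ lies in a tessellation over $R$.
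\end{proof}

\begin{proof}[Proof of Theorem \ref{quat}]
A saturated vertex cannot acquire a new neighbour. Together with Proposition \ref{nonmax}, this shows that a connected graph over $R$, or over $\Od$, is maximal cyclotomic exactly when it is $4$-cyclotomic. Switching preserves that property, and $S_8^{\Ha}$ has it, as the rows of its matrix $B$ are orthogonal. The theorem now follows from Proposition \ref{tight}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BKR} D. Best, H. Kharaghani and H. Ramp, On unit weighing matrices with small weight, \emph{Discrete Math.} 313 (2013), 855--864.
\bibitem{CD} O. Chterental and D. \v{Z}. Djokovi\'c, On orthostochastic, unistochastic and qustochastic matrices, \emph{Linear Algebra Appl.} 428 (2008), 1178--1201.
\bibitem{GM} A. L. Gavrilyuk and A. Munemasa, Maximal digraphs whose Hermitian spectral radius is at most $2$, arXiv:2109.09114.
\bibitem{Greaves} G. Greaves, Cyclotomic matrices over the Eisenstein and Gaussian integers, \emph{J. Algebra} 372 (2012), 560--583.
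\bibitem{Greaves2} G. Greaves, Cyclotomic matrices over real quadratic integer rings, \emph{Linear Algebra Appl.} 437 (2012), 2252--2261.
\bibitem{GT} G. Greaves and G. Taylor, Lehmer's conjecture for Hermitian matrices over the Eisenstein and Gaussian integers, \emph{Electron. J. Combin.} 20(1) (2013), P42.
\bibitem{GuoMohar} K. Guo and B. Mohar, Digraphs with Hermitian spectral radius below $2$ and their cospectrality with paths, \emph{Discrete Math.} 340 (2017).
\bibitem{McSm} J. McKee and C. Smyth, Integer symmetric matrices having all their eigenvalues in the interval $[-2,2]$, \emph{J. Algebra} 317 (2007), 260--290.
\bibitem{McSm2} J. McKee and C. Smyth, Symmetrizable integer matrices having all their eigenvalues in the interval $[-2,2]$, \emph{Algebr. Comb.} 3 (2020), 775--789.
\bibitem{Smith} J. H. Smith, Some properties of the spectrum of a graph, in \emph{Combinatorial Structures and their Applications}, Gordon and Breach, 1970, 403--406.
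\bibitem{Taylor} G. Taylor, Cyclotomic matrices and graphs over the ring of integers of some imaginary quadratic fields, \emph{J. Algebra} 331 (2011), 523--545; arXiv:1011.2737.
\bibitem{Voight} J. Voight, \emph{Quaternion Algebras}, Graduate Texts in Mathematics 288, Springer, 2021.
\bibitem{WvD} P. Wissing and E. R. van Dam, Unit gain graphs with two distinct eigenvalues and systems of lines in complex space, arXiv:2105.09149.
\end{thebibliography}
\end{document}
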